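\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PS}{{P\!\varSigma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tc}{{\sf TC}}
\DeclareMathOperator{\zcl}{{\sf zcl}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[Two tori and basis-conjugating automorphisms]{Two tori and the topological complexity of basis-conjugating automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cohen and Pruidze's formulas for the topological complexity of the basis-conjugating automorphism group of a free group and of its upper triangular subgroup. It uses neither the cohomology rings nor presentations of these groups.
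\end{abstract}


\maketitle

\section{Introduction} \label{sec:intro}

To plan motions in a path-connected space $X$ is to choose a path from $x$ to $y$ for every pair $(x,y)\in X\times X$. Farber's \emph{topological complexity} $\tc(X)$ is the least number of open sets needed to cover $X\times X$ so that the choice can be made continuously on each of them \cite{fa1}. (This is the unreduced convention: a point has complexity $1$.) It depends only on the homotopy type of $X$, so a discrete group $G$ has an invariant $\tc(G)=\tc(K(G,1))$, for which Farber \cite{fa4} asked for an algebraic description. Early computations include those for pure braid groups \cite{fy} and right-angled Artin groups \cite{cp1}.

Let $F_n$ be the free group on $x_1,\dots,x_n$, where $n\ge2$. This note concerns the group $\PS_n$ of automorphisms that take every $x_i$ to one of its conjugates, and its upper triangular subgroup $\PS_n^+$. We give a new proof of the following result.

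\begin{theo}[Cohen and Pruidze \cite{cp2}]
For every $n\ge2$,
\[
\tc(\PS_n)=2n-1\quad\text{and}\quad\tc(\PS_n^+)=2n-2.
\]
\end{theo}

The lower bounds come from nonzero products of zero-divisors in cohomology. In \cite{cp2}, the products are shown to be nonzero by expanding them in monomial bases. This requires the two cohomology rings, which were determined by Jensen, McCammond, and Meier \cite{jmm} in their solution of the Brownstein--Lee conjecture, and by Cohen, Pakianathan, Vershinin, and Wu \cite{cpvw}. The treatment in \cite{co} of almost-direct products of free groups, such as $\PS_n^+$, also goes through the cohomology ring.

We instead choose a product that pulls back to the top class of a product of two tori. One argument of a few lines then handles both groups. The idea of bounding $\tc(G)$ by a pair of subgroups is due to Grant, Lupton, and Oprea \cite{glo}. They proved that $\tc(G)>\cd(A\times B)$, where $\cd$ is cohomological dimension, whenever all conjugates of $A$ meet $B$ trivially. They applied this to right-angled Artin groups and pure braid groups, among others; see also \cite{grm}. Our pair satisfies their hypothesis, but we do not need their theorem.

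Both upper bounds are deduced from Collins' inequality $\cd(\PS_n)\le n-1$ \cite{coll}. For $\PS_n^+$, we follow \cite{cp2} in splitting off a central copy of $\Z$, but we have no need of defining relations or of iterated semidirect products.

Section \ref{sec:bcg} collects the facts we use about the groups, Section \ref{sec:coh} treats zero-divisors, and Section \ref{sec:tc} deduces the theorem. A reader who accepts Collins' inequality, as is done in \cite{cp2}, may stop there. Section \ref{sec:cd} gives an elementary proof of that inequality too, so that the argument as a whole assumes no theorem about automorphism groups of free groups.

\section{Basis-conjugating automorphism groups} \label{sec:bcg}

For $i\neq j$, let $\alpha_{i,j}\in\Aut(F_n)$ send $x_i$ to $x_jx_ix_j^{-1}$ and fix the other generators.

\begin{definition}
The group $\PS_n$ is generated by all the $\alpha_{i,j}$, and the \emph{upper triangular McCool group} $\PS_n^+$ by those with $i<j$.
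\end{definition}

Every automorphism taking each $x_i$ to a conjugate lies in $\PS_n$, see \cite{mc}. We do not use this, and the proofs apply verbatim to either description of the group.

\begin{prop} \label{prop:dual}
There are homomorphisms $a_{i,j}\colon\PS_n\to\Z$, for $i\ne j$, such that $a_{i,j}$ takes the value $1$ on $\alpha_{i,j}$ and $0$ on every other $\alpha_{k,l}$.
\end{prop}

\begin{proof}
Write $\phi(x_i)=wx_iw^{-1}$, and let $a_{i,j}(\phi)$ be the exponent sum of $x_j$ in $w$. This is well defined, as $w$ is unique up to right multiplication by a power of $x_i$. If $\psi(x_i)=vx_iv^{-1}$, then $\phi\psi$ conjugates $x_i$ by $\phi(v)w$. Since $\phi$ preserves exponent sums, $a_{i,j}$ is additive. Its values on the generators are clear.
\end{proof}

Let $K_n$ be the kernel of $a_{n-1,n}\colon\PS_n^+\to\Z$.

\begin{prop} \label{prop:product}
There is an isomorphism $\PS_n^+\cong K_n\times\Z$.
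\end{prop}

\begin{proof}
The element $z=\alpha_{1,n}\cdots\alpha_{n-1,n}$ is conjugation by $x_n$. It is central in $\PS_n^+$, because this group fixes $x_n$. As $a_{n-1,n}(z)=1$, we get $\PS_n^+=K_n\times\langle z\rangle$.
\end{proof}

The next statement is proved in Section \ref{sec:cd}.

\begin{prop}[Collins \cite{coll}] \label{prop:collins}
We have $\cd(\PS_n)\le n-1$.
\end{prop}

\begin{cor} \label{cor:cdK}
We have $\cd(K_n)\le n-2$.
\end{cor}

\begin{proof}
Let $M$ be a $K_n$-module, and let $\Z$ act trivially on it. Then $H^q(K_n;M)$ is a direct summand of $H^{q+1}(K_n\times\Z;M)$. The latter vanishes for $q\ge n-1$, since $K_n\times\Z$ is a subgroup of $\PS_n$.
\end{proof}

\section{Zero-divisors in the cohomology ring} \label{sec:coh}

Write $H^*(G)=H^*(G;\Q)$. A \emph{zero-divisor} is an element of the kernel of the cup product $H^*(G)\otimes H^*(G)\to H^*(G)$, and $\zcl(H^*(G))$ is the greatest length of a nonzero product of zero-divisors. Each $a\in H^1(G)=\Hom(G,\Q)$ gives a zero-divisor $\bar a=a\otimes1-1\otimes a$.

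\begin{thm} \label{thm:zcl}
We have $\zcl(H^*(\PS_n))\ge2n-2$ and $\zcl(H^*(\PS_n^+))\ge2n-3$.
\end{thm}

\begin{proof}
Let $G$ be either group. Among the pairs $(i,j)$ indexing its generators, let $S$ consist of those with $j=n$, and $S'$ of those with $j=n-1$. Then $|S|=n-1$, while $|S'|$ is $n-1$ for $\PS_n$ and $n-2$ for $\PS_n^+$.

For fixed $j$ the $\alpha_{i,j}$ commute, since they conjugate different generators by an element $x_j$ which they all fix. Sending the basis vector indexed by $s$ to $\alpha_s$ therefore defines homomorphisms $f\colon\Z^S\to G$ and $f'\colon\Z^{S'}\to G$. Consider the ring homomorphism
\[
f^*\otimes f'^*\colon H^*(G)\otimes H^*(G)\longrightarrow H^*(\Z^S)\otimes H^*(\Z^{S'}).
\]
Its target is the cohomology of a product of two tori, the exterior algebra on the coordinate classes $t_s$ for $s\in S\sqcup S'$. By Proposition \ref{prop:dual}, it sends $\bar a_s$ to $t_s$ if $s\in S$, and to $-t_s$ if $s\in S'$. So the product of these $|S|+|S'|$ zero-divisors maps to $\pm\prod_s t_s\neq0$.
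\end{proof}

\section{Topological complexity} \label{sec:tc}

We use three standard inequalities, valid for countable groups $G$ and $G'$:
\begin{align}
\tc(G)&\ge\zcl(H^*(G))+1, \label{eq:lower}\\
\tc(G\times G')&\le\tc(G)+\tc(G')-1, \label{eq:prod}\\
\tc(G)&\le2\cd(G)+1. \label{eq:upper}
\end{align}
The first two are \cite[Thms.~7 and 11]{fa1}. The third combines the bound $\tc(X)\le2\cat(X)-1$ of \cite[Thm.~5]{fa1} with the classical formula $\cat(K(G,1))=\cd(G)+1$ for the unreduced Lusternik--Schnirelmann category \cite{eg,st,sw}. We also use $\tc(\Z)=\tc(S^1)=2$, see \cite{fa1}.

\begin{thm}
We have $\tc(\PS_n)=2n-1$.
\end{thm}

\begin{proof}
Theorem \ref{thm:zcl} and \eqref{eq:lower} give the lower bound. Proposition \ref{prop:collins} and \eqref{eq:upper} give the upper bound.
\end{proof}

\begin{thm}
We have $\tc(\PS_n^+)=2n-2$.
\end{thm}

\begin{proof}
The lower bound again comes from Theorem \ref{thm:zcl} and \eqref{eq:lower}. By Proposition \ref{prop:product}, \eqref{eq:prod}, \eqref{eq:upper}, and Corollary \ref{cor:cdK},
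\[
\tc(\PS_n^+)\le\tc(K_n)+1\le2\cd(K_n)+2\le2n-2.\qedhere
\]
\end{proof}

In view of \eqref{eq:lower}, we also recover the zero-divisor cup lengths found in \cite{cp2}.

\begin{cor}
Both inequalities in Theorem \ref{thm:zcl} are equalities.
\end{cor}

\section{Cohomological dimension} \label{sec:cd}

Collins derived Proposition \ref{prop:collins} from the work of Culler and Vogtmann \cite{cv} on Outer space. Here we prove it directly. The complex we use is a based relative of those of McCullough and Miller \cite{mm} and of Guirardel and Levitt \cite{gl}. We contract it by a set-theoretic form of Hatcher's surgery on sphere systems \cite{ha}; see \cite{cqr} for an interpretation of that surgery in terms of trees. Nested cuts and their trees go back to Dunwoody \cite{du}, and crossings are counted in a similar way in \cite{kr}.

Write $F=F_n$ and $G=\PS_n$. Let $C$ be the set of symbols $[y]$, where $y$ is a conjugate of some $x_i$, and put $V=F\sqcup C$. The group $F$ acts on $V$, by left multiplication on $F$ and by conjugation on $C$, so the stabilizer of $[y]$ is $\langle y\rangle$. The group $G$ acts on $V$ by evaluation, and $\phi(gv)=\phi(g)\phi(v)$. Joining each $g\in F$ to $g[x_1],\dots,g[x_n]$ makes $V$ the vertex set of the Bass--Serre tree $T_0$ of $\langle x_1\rangle*\dots*\langle x_n\rangle$. The action of $F$ on its edges is free, with $n$ orbits.

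A \emph{cut} is a nonempty proper subset $A\subset V$ that is joined to its complement $A^c$ by only finitely many edges of $T_0$. We call $A$ and $A^c$ its \emph{sides}. The finiteness condition is equivalent to the following one:
\begin{equation} \label{eq:finite}
\text{for all $u,v\in V$, the set $\{g\in F: gA\text{ separates $u$ from $v$}\}$ is finite.}
\end{equation}
Indeed, for adjacent $u,v$ this restates the definition, and the general case follows by joining $u$ to $v$ in $T_0$. Since \eqref{eq:finite} does not mention $T_0$, the group $G$ permutes the cuts. Also, a nontrivial element of $F$ has infinite order and so preserves no finite nonempty set of edges. Hence
\begin{equation} \label{eq:free}
gA\notin\{A,A^c\}\quad\text{for every cut $A$ and every $g\ne1$ in $F$.}
\end{equation}
The \emph{class} of $A$ is $\cO(A)=\{gA,\,gA^c:g\in F\}$. Two cuts \emph{cross} if each side of one meets each side of the other. Otherwise they are \emph{nested}.

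\begin{definition}
A \emph{system} is a set of pairwise nested cuts that is a finite union of classes and separates any two distinct points of $V$. Let $\cP$ be the set of systems, ordered by inclusion, and let $|\cP|$ be its order complex.
\end{definition}

The group $G$ acts on $\cP$. The cuts obtained by deleting a single edge from $T_0$ form a system, which we call $\tau$.

\begin{prop} \label{prop:contractible}
The complex $|\cP|$ is contractible.
\end{prop}

\begin{proof}
Let $\kappa(A)$ be the number of members of $\tau$ that cross the cut $A$. It depends only on $\cO(A)$. It is finite: take a finite subtree of $T_0$ containing all edges from $A$ to $A^c$, and note that any edge outside it has a side contained in $A$ or in $A^c$. For a finite subposet $\cQ\subset\cP$, let $\kappa(\cQ)$ be the sum of $\kappa$ over the distinct classes in $\bigcup\cQ$.

By compactness of spheres and Whitehead's theorem, it suffices to show that each inclusion $|\cQ|\to|\cP|$ is null-homotopic. We induct on $\kappa(\cQ)$, using the fact that pointwise comparable order-preserving maps are homotopic. If $\kappa(\cQ)=0$, then $\sigma\cup\tau$ is a system for each $\sigma\in\cQ$, and $\sigma\subset\sigma\cup\tau\supset\tau$ gives a null-homotopy.

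Otherwise, choose $E\in\tau$ crossing some cut in $\bigcup\cQ$. It crosses only finitely many of them, by \eqref{eq:free} and the finiteness of $\kappa$. Let $A$ be minimal under inclusion among these. Put $E_1=E$, $E_2=E^c$, and $A_i=A\cap E_i$. The three cuts $A^c,A_1,A_2$ partition $V$; call them the \emph{pieces}. We shall replace $A$ by $A_1$ and $A_2$.

\smallskip
\emph{Step 1: $\kappa(A_1)+\kappa(A_2)<\kappa(A)$.}
Any member of $\tau$ has a side $D$ contained in $E_1$ or $E_2$, say in $E_1$. Then $D$ misses $A_2$, so does not cross it. If $D$ crosses $A_1$, then $D$ meets both $A$ and $A^c$, as does $D^c\supset E_2$; thus $D$ crosses $A$. The inequality is strict because $E$ crosses $A$ but neither $A_i$.

\smallskip
\emph{Step 2: if $A\in\sigma\in\cQ$, then the cuts in $\sigma\cup\cO(A_1)\cup\cO(A_2)$ are pairwise nested.}
First observe that
\begin{equation} \label{eq:inner}
\text{if $B\in\sigma$ and $B\subsetneq A$, then $B\subset A_1$ or $B\subset A_2$.}
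\end{equation}
For $B$ does not cross $E$, by minimality, and $B^c\supset A^c$ meets both sides of $E$, so $B$ misses one of them. Consequently every member of $\sigma$ has a side contained in a piece, and is nested with $A_1$ and $A_2$.

Since $\sigma$ is $F$-invariant and $A_1\cap A_2=\emptyset$, it remains to compare $A_1,A_2$ with $gA_1,gA_2$ for $g\neq1$. It is enough to find pieces $P,P'$ with $P\cup gP'=V$. For then each of the first two cuts has a side in $P^c$, each of the last two has a side in $(gP')^c$, and these sets are disjoint. As $A$ and $gA$ are nested, one of the following holds; \eqref{eq:free} makes the inclusions in $A$ proper, so that \eqref{eq:inner} applies.
\begin{itemize}
\item $A\cap gA=\emptyset$. Then $A^c\cup gA^c=V$.
\item $gA\subset A$. Then $gA\subset A_i$ for some $i$, and $A_i\cup gA^c=V$.
\item $g^{-1}A\subset A$. Then $A\subset gA_j$ for some $j$, and $A^c\cup gA_j=V$.
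\item $A\cup gA=V$. Then $gA^c$ and $g^{-1}A^c$ lie in $A$, so $gA^c\subset A_i$ and $A^c\subset gA_j$ for some $i,j$. Hence $E_i$ meets both sides of $gE$, and $gE_j$ meets both sides of $E$. As $E$ and $gE$ are nested, this forces $E_i\cup gE_j=V$. So $A_i\cup gA_j$ contains $A\cap gA$, as well as $gA^c$ and $A^c$, and equals $V$.
\end{itemize}

\smallskip
\emph{Step 3: the homotopy.}
For $\sigma\in\cQ$, put $\sigma^+=\sigma\cup\cO(A_1)\cup\cO(A_2)$ if $A\in\sigma$, and $\sigma^+=\sigma$ otherwise. Put $\sigma^-=\sigma^+\setminus\cO(A)$. By Step 2, $\sigma^+$ is a system. So is $\sigma^-$, because two points separated by $A$ are separated by $A_1$ or $A_2$, and neither of these lies in $\cO(A)$, by Step 1. Both maps $\sigma\mapsto\sigma^\pm$ preserve order, and $\sigma\subset\sigma^+\supset\sigma^-$. The inclusion of $|\cQ|$ is therefore homotopic to a map into $|\cQ^-|$, where $\cQ^-=\{\sigma^-:\sigma\in\cQ\}$. Step 1 gives $\kappa(\cQ^-)<\kappa(\cQ)$, which completes the induction.
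\end{proof}

\begin{prop} \label{prop:stab}
If a system $\sigma$ consists of $m$ classes, then $m\ge n$, and its stabilizer satisfies $\cd(G_\sigma)\le2n-1-m$.
\end{prop}

\begin{proof}
We recall the tree $T$ dual to $\sigma$. For $v\in V$, let $\omega_v=\{A\in\sigma:v\in A\}$. A vertex of $T$ is a choice $\omega$ of one cut from each complementary pair in $\sigma$, with no two chosen cuts disjoint, that differs from $\omega_1$ in only finitely many pairs. Vertices that differ in exactly one pair are joined by an edge labeled by that pair. By \eqref{eq:finite} and separation, $v\mapsto\omega_v$ identifies $V$ with a set of vertices. The actions of $F$ and $G_\sigma$ on $V$ extend to $T$.

The graph $T$ is connected: replacing a minimal member of $\omega\setminus\omega'$ by its complement turns $\omega$ into a vertex nearer to $\omega'$. So every pair $\{A,A^c\}$ labels an edge. It labels only one, since the ends of that edge must choose from each other pair a side meeting both $A$ and $A^c$, and at most one side does. A circuit would repeat a label, so $T$ is a tree. Its edges induce distinct nontrivial partitions of $V$, so vertices outside $V$ have valence at least $3$. By \eqref{eq:free}, $F$ acts freely on the unoriented edges.

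Let $\Gamma=T/F$, a graph with $m$ edges. By Bass--Serre theory \cite[\S\S I.4--I.5]{se2}, $F$ is the free product of $\pi_1(\Gamma)$ and one vertex stabilizer from each orbit. Killing the $n$ factors that come from $C$ kills every $x_i$, so the remaining factors are trivial. Thus $\Gamma$ is a tree, and vertices outside $C$ have trivial stabilizers and keep their valence in $\Gamma$. Of the $m+1$ vertices of $\Gamma$, exactly $n+1$ come from $V$. In particular $m\ge n$.

Orient $\Gamma$ away from the image of $1\in V$. At least one edge starts there, and at least two start at each of the $m-n$ vertices not coming from $V$. So the number $r$ of edges starting at vertices that come from $C$ satisfies
\[
r\le m-1-2(m-n)=2n-1-m.
\]

The group $G_\sigma$ fixes $1$ and preserves every $F$-orbit in $V$. It therefore fixes all leaves of $\Gamma$, and acts trivially on $\Gamma$. Lift $\Gamma$ to a subtree of $T$ containing $1$, with edges $e_1,\dots,e_m$ listed in order of distance from $1$. Let $N_k\le G_\sigma$ be the pointwise stabilizer of $e_1,\dots,e_k$, so that $N_0=G_\sigma$. The elements $y$ for which $[y]$ lies in this subtree generate $F$, so $N_m=1$.

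The group $N_{k-1}$ fixes the initial vertex $v$ of $e_k$. Hence each $\phi\in N_{k-1}$ satisfies $\phi(e_k)=g_\phi e_k$ for a unique $g_\phi\in F$, and $g_\phi$ fixes $v$. If $v\notin C$, then $g_\phi=1$ and $N_k=N_{k-1}$. If $v=[y]$, then $N_{k-1}$ fixes $y$, so $\phi\mapsto g_\phi$ is a homomorphism $N_{k-1}\to\langle y\rangle\cong\Z$ with kernel $N_k$. The second case occurs $r$ times, and $\cd$ is subadditive in extensions. Thus $\cd(G_\sigma)\le r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:collins}]
If a group acts on a contractible simplicial complex, and the stabilizer of each $k$-simplex fixes it pointwise and has cohomological dimension at most $d-k$, then the group has cohomological dimension at most $d$. See \cite[Prop.~11]{se1} or \cite[\S VIII.2]{br}.

Apply this to the action of $G$ on $|\cP|$, which is contractible by Proposition \ref{prop:contractible}. A $k$-simplex is a chain $\sigma_0\subsetneq\dots\subsetneq\sigma_k$, and its stabilizer fixes each term. By Proposition \ref{prop:stab}, $\sigma_0$ has at least $n$ classes. So $\sigma_k$ has at least $n+k$, and the same proposition gives $\cd(G_{\sigma_k})\le n-1-k$. We may therefore take $d=n-1$.
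\end{proof}

\end{document}
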